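\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\sms}{\smallsetminus}
\newcommand{\ol}{\overline}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}
\newtheorem{Rem}[Defi]{Remark}

\begin{document}

\keywords{Origami, Teichm\"uller curve, Galois action, bielliptic curve}
\subjclass[2020]{14H30, 32G15, 11G32}

\title{Bielliptic origamis and the Galois action on Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M\"oller, the absolute Galois group $G_\QQ$ acts
faithfully on the embedded origami curves isomorphic to
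$\PP^1\sms\{0,1,\infty\}$. We give a short proof, using origami curves
that parametrize double covers of one fixed elliptic curve. It shows
in addition that the conjugate curves can be made disjoint in $M_g$.
\end{abstract}
\maketitle

\section*{Introduction}

Take a closed surface of genus $g$ glued from unit squares by
translations, an {\em origami}, and mark its $n$ vertices. Deforming all
the squares into the same parallelogram traces out an algebraic curve
$j\colon C\to M_{g,[n]}$ in the moduli space of curves with $n$ unordered
marked points. These {\em origami curves} are defined over number fields
and are permuted by $G_\QQ$ (\cite{Lo05}, \cite{Mo05}). M\"oller proved
(\cite{Mo05} Thm.~5.4) that every $\sigma\neq 1$ in $G_\QQ$ moves one of
them, and even one with $C$ isomorphic to
$\PP^*:=\PP^1\sms\{0,1,\infty\}$. We prove his theorem in the following
sharper form.

\medskip\noindent
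{\bf Theorem \ref{main}} {\it
Let $1\neq\sigma\in G_\QQ$. Then some origami curve
$j\colon C\to M_{g,[n]}$ with $C\cong\PP^*$ satisfies
$j(C)\neq j^\sigma(C)$. It can be chosen such that the images of $j(C)$
and $j^\sigma(C)$ in $M_g$ are disjoint.}
\medskip

Here is the idea. Choose an elliptic curve $Y$ with $Y^\sigma\not\cong Y$
and a suitable Belyi function $\beta$ on $Y$. The double covers
$w^2=\beta(\beta-1)(\beta-t)$ of $Y$, for $t\in\PP^*$, form an origami
curve. Its conjugate consists of double covers of $Y^\sigma$. But a curve
of large genus is a double cover of at most one curve of genus one.

The passage from a Belyi function to an origami is due to M\"oller. He
applies it to a polynomial, starting from the faithfulness of $G_\QQ$ on
plane trees (\cite{Sn94}). Then $Y=\PP^1$ carries no information, and the
covering itself has to be recovered from the curve in moduli space. For
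this he separates the three cusps by counting cylinders, descends the map
$j$, recovers the differential through the Teichm\"uller metric and
integrates it. Nisbach (\cite{Ni14}) studies the construction for
arbitrary dessins and gives a combinatorial proof. It rests again on
trees, and on computing monodromy, affine groups and cylinder
decompositions. Ellenberg and McReynolds (\cite{ElMc12}) realize every
curve over $\ol\QQ$ birationally as an origami curve, by a more elaborate
group theoretic construction. This gives faithfulness on the abstract
curves, but the curves moved in that sense are of course not $\PP^*$.

Our simplification is that we never recover the covering. We only recover
$Y$, from a single unmarked fibre, by counting the zeros and poles of a
function (Lemma~\ref{unique}). The one arithmetic input is Belyi's
theorem, on which the earlier proofs depend as well.

The separate ingredients are known. Bounding the affine group through the
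ramification over the $2$-division points, as in Lemma~\ref{affine}, is
an idea from \cite{Mo05}; see also \cite{ElMc12} and \cite{Ni14}.
Lemma~\ref{unique} is a weak case of the Castelnuovo--Severi inequality,
proved by the classical count of fixed points (cf.\ \cite{FaKr92} V.1).
The invariant of an elliptic curve is the usual means of showing
faithfulness on dessins of genus one (\cite{Sn94}). Families whose members
remember a given algebraic number were used for moduli of surfaces in
\cite{EaVa07} and \cite{BaCaGr15}. The $\widehat{GT}$-relation that forms
the second part of \cite{Mo05} is a separate result and is not treated
here.

\section{Origamis and the $\lambda$-function}\label{prelim}

This section only fixes notation and recalls standard facts.

An (oriented) {\em origami} is a connected finite covering
$\pi\colon O\to\RR^2/\ZZ^2$ branched at most over $0$. We write $g$ for
its genus, call the $n$ points of $\pi^{-1}(0)$ {\em vertices} and denote
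their complement by $O^*$. Let $(u,v)$ be the coordinates of $\RR^2$. For
$\tau\in\HH$ let $O_\tau$ be the surface $O$ with the complex structure
pulled back from $u+\tau v$ and with the vertices marked. The $O_\tau$
form the Teichm\"uller disc of the origami.

An {\em affine map} of $O$ is an orientation preserving homeomorphism that
permutes the vertices and is affine in the local coordinates $(u,v)$ on
$O^*$. Its linear part
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ lies in
$\SL_2(\ZZ)$, since the total area is preserved and the sides of a square
go to segments joining vertices. The affine maps make up the stabilizer of
the disc in the mapping class group, and they act on the disc (from the
right) by
\[
\tau\mapsto \tau^A:=\frac{d\tau+b}{c\tau+a},
\]
see \cite{EaGa97} or \cite{Mc03} Prop.~3.2. So the following agrees with
the definition in \cite{Mo05}.

\begin{Defi}
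The {\em affine group} $\Gamma(\pi)\subset\PSL_2(\ZZ)$ consists of the
transformations $\tau\mapsto\tau^A$ coming from affine maps of $O$. The
{\em origami curve} is $C=\HH/\Gamma(\pi)$ with the map
$j\colon C\to M_{g,[n]}$ induced by $\tau\mapsto O_\tau$.
\end{Defi}

Let $T=\RR^2/2\ZZ^2$ and let $T^*$ be the complement of its four integer
points. If $\wp_\tau$ is the Weierstra\ss\ function of the lattice
$2\ZZ+2\tau\ZZ$, then
\[
h_\tau\colon T\to\PP^1,\qquad
h_\tau(u,v)=\frac{\wp_\tau(u+\tau v)-\wp_\tau(\tau)}
{\wp_\tau(1)-\wp_\tau(\tau)}
\]
is the unique double cover that is holomorphic in $u+\tau v$, is ramified
at the integer points and sends $(0,0)$, $(0,1)$, $(1,0)$ to $\infty$,
$0$, $1$. Its fourth branch point $\lambda(\tau)=h_\tau(1,1)$ is the
classical modular function, which induces an isomorphism
$\HH/\Gamma(2)\to\PP^*$ (\cite{Ah79} Ch.~7, \S 3).

Since $\HH$ is path connected, {\em the maps $h_\tau\colon T^*\to\PP^*$
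are all homotopic.} Moreover
\begin{equation}\label{equiv}
h_\tau\circ A=h_{\tau^A}\qquad
\text{for } A\in\SL_2(\ZZ),\ A\equiv I \bmod 2 .
\end{equation}
This follows from uniqueness, as $A$ fixes the integer points of $T$ and
pulls $u+\tau v$ back to $(c\tau+a)(u+\tau^Av)$.

\section{Double covers of a fixed curve form an origami curve}
\label{constr}

Fix $\alpha\in\ol\QQ\subset\CC$ and an elliptic curve $Y$ over $\ol\QQ$
with $j$-invariant $\alpha$. Belyi's theorem (\cite{Be79}) says that every
smooth projective curve over $\ol\QQ$ has a finite morphism to $\PP^1$,
defined over $\ol\QQ$ and unramified over $\PP^*$. Let
$\gamma\colon Y\to\PP^1$ be such a morphism and $m\geq 2$ its degree. Put
\[
\beta=P\circ\gamma,\qquad\text{where}\quad
P(x)=10x^6-24x^5+15x^4 .
\]
As $P'(x)=60x^3(x-1)^2$, the polynomial $P$ is ramified exactly at $0$,
$1$, $\infty$, with indices $4$, $3$, $6$. It fixes these three points.
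Hence $\beta$ has ramification index at least $3$ on
$\gamma^{-1}\{0,1,\infty\}$ and is unramified elsewhere, in particular
over $\PP^*$. For $t\in\PP^*$ the numbers of unramified points of $\beta$
over $\infty$, $0$, $1$, $t$ are
\begin{equation}\label{count}
0,\quad 2m,\quad 3m,\quad 6m
\end{equation}
respectively.

Let $p_t\colon X_t\to Y$ be the smooth projective double cover given by
\begin{equation}\label{family}
w^2=\beta(\beta-1)(\beta-t),
\end{equation}
and mark the points of $X_t$ at which $\beta\in\{0,1,t,\infty\}$. The
points counted in \eqref{count} are simple zeros of the right hand side.
So $X_t$ is connected and $p_t$ has at least $11m\geq 22$ branch points.

Now pull back the unramified covering $\beta^{-1}(\PP^*)\to\PP^*$ by
$h_i\colon T^*\to\PP^*$, where $i=\sqrt{-1}$. This gives a covering
$O^*\to T^*$. Filling in the punctures we obtain $f\colon O\to T$, and we
let $\pi$ be the composition of $f$ with the projection
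$T\to\RR^2/\ZZ^2$.

\begin{Lemma}\label{disc}
The covering $\pi$ is an origami. For $\tau\in\HH$ and $t=\lambda(\tau)$
there is an isomorphism of marked curves $O_\tau\cong X_t$ under which
$h_\tau\circ f=\beta\circ p_t$.
\end{Lemma}

\noindent{\bf Proof:}
With the complex structure $u+\tau v$, the torus $T$ is the curve
$w^2=x(x-1)(x-t)$, where $x=h_\tau$. So the pullback of $\beta$ by
$h_\tau\colon T^*\to\PP^*$ is $X_t$ minus its marked points. Since
$h_\tau$ is homotopic to $h_i$, this covering of $T^*$ is isomorphic to
$O^*$. An isomorphism of coverings is holomorphic for the structures
pulled back from $T^*$, and it extends over the punctures. In particular
$O$ is connected. By construction $\pi$ is branched only over $0$.
\hfill$\Box$

\medskip
The next lemma serves to identify $C$ with $\PP^*$.

\begin{Lemma}\label{affine}
The affine group $\Gamma(\pi)$ equals $\Gamma(2)$.
\end{Lemma}

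\noindent{\bf Proof:}
We have to show that $A\in\SL_2(\ZZ)$ is the linear part of an affine map
of $O$ if and only if $A\equiv I\bmod 2$. If $A\equiv I$, then
$h_i\circ A$ is homotopic to $h_i$ by \eqref{equiv}. Thus $O^*\to T^*$ is
isomorphic to its pullback by $A$, that is, $A$ lifts to an affine map of
$O$.

For the converse we first count unramified points of $f$. Let
$t=\lambda(i)$. By Lemma~\ref{disc} the ramification indices at a vertex
$x$ and at $y=p_t(x)$ satisfy
\[
2\,e_f(x)=e_\beta(y)\,e_{p_t}(x).
\]
If $e_\beta(y)=1$, then $x$ is the only point over $y$ and $e_f(x)=1$.
Otherwise $e_\beta(y)\geq3$ and $e_f(x)>1$. So the numbers of unramified
points of $f$ over the four integer points of $T$ are the four distinct
numbers \eqref{count}.

Let now $\varphi$ be an affine map with linear part $A$. The difference
$f\circ\varphi-A\circ f\colon O\to T$ has derivative zero on $O^*$ and is
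therefore a constant $z_0$. Hence $\varphi$ covers the homeomorphism
$z\mapsto Az+z_0$ of $T$. The latter permutes the integer points and
preserves the number of unramified points in a fibre of $f$. So it fixes
all four integer points, which gives $z_0=0$ and $A\equiv I\bmod 2$.
\hfill$\Box$

\section{Conjugate origami curves are disjoint}\label{galois}

\begin{Lemma}\label{unique}
Let $X$ be a compact connected Riemann surface and let $X\to Y$ and
$X\to Y'$ be double covers of curves of genus one. If the first has more
than $12$ branch points, then $Y\cong Y'$.
\end{Lemma}

\noindent{\bf Proof:}
Let $\iota$ be the involution of $X$ over $Y$. Let $r$ be either of the
two Weierstra\ss\ coordinates of $Y'$, viewed as a function of degree $4$
or $6$ on $X$. Choose $c\in\CC$ such that $s=1/(r-c)$ is finite at the
fixed points of $\iota$. Then $s-s\circ\iota$ has at most $12$ poles,
counted with multiplicity, and it vanishes at more than $12$ points. So it
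is zero, and $r\in\CC(Y)$. Thus $\CC(Y')\subset\CC(Y)$, and both fields
have index two in $\CC(X)$.
\hfill$\Box$

\begin{Thm}\label{main}
Let $1\neq\sigma\in G_\QQ$. Then some origami curve
$j\colon C\to M_{g,[n]}$ with $C\cong\PP^*$ satisfies
$j(C)\neq j^\sigma(C)$. It can be chosen such that the images of $j(C)$
and $j^\sigma(C)$ in $M_g$ are disjoint.
\end{Thm}

\noindent{\bf Proof:}
Apply section~\ref{constr} to a number $\alpha$ with
$\sigma(\alpha)\neq\alpha$. By Lemma~\ref{affine} the function $\lambda$
identifies $C$ with $\PP^*$, and by Lemma~\ref{disc} the map $j$ becomes
$t\mapsto X_t$.

The zeros and poles of $\beta(\beta-1)(\beta-t)$ on $Y\times\PP^*$ lie
along the graph of $\beta$ and the constant sections through
$\beta^{-1}\{0,1,\infty\}$. These curves are pairwise disjoint and finite
\'etale over $\PP^*$. Hence the normalization of \eqref{family} is a
smooth family of marked curves over $\PP^*_{\ol\QQ}$, with classifying map
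$j$. Consequently $j^\sigma$ classifies the conjugate family, which is the
one built from $Y^\sigma$ and $\gamma^\sigma$.

A common point of the two images in $M_g(\CC)$ would therefore be a curve
$X_t$ that is also a double cover of $Y^\sigma$. Since $p_t$ has at least
$22$ branch points, Lemma~\ref{unique} would give $Y\cong Y^\sigma$ and so
$\alpha=\sigma(\alpha)$, a contradiction.
\hfill$\Box$

\begin{Rem}{\rm
The curve $C$ does not depend on $\sigma$ once $\alpha$ is chosen. Taking
for $\alpha$ a primitive element of a number field $K$, we get a single
origami curve $C\cong\PP^*$ whose image in $M_g$ is disjoint from its
conjugate under every $\sigma$ that is not the identity on $K$.}
\end{Rem}

\end{document}
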